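\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Painlev\'e V and uniform asymptotics of the Pollaczek-Jacobi type
Hankel determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Dai showed that the logarithmic derivative of
$$
D_n(t):=\det\left(\int_0^1x^{i+j}e^{-t/x}x^{\al}(1-x)^{\bt}dx
\right)_{i,j=0}^{n-1}
$$
satisfies the $\sigma$-form of Painlev\'e V. We solve this equation
asymptotically, to all orders and uniformly in the four parameters
$n,\al,\bt,t$. The expansion of $\ln D_n(t)$ proceeds in even powers of
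one algebraic quantity $\om$, contains no undetermined constant, and has
a remainder bounded independently of the parameters. Its first two terms
are elementary.

For $\al>-1$ and large $n$, the only region where $\om$ is not large is
that of the Painlev\'e III double scaling limit. We prove the large $s$
asymptotics of the double scaled determinant, with constant term
$$
\ln\frac{G(1+\al)}{(2\pi)^{\al/2}}-\zeta'(-1)-\frac{\ln3}{24}.
$$
The value conjectured by Chen and Chen, and by Chen, Chen and Fan, lacks
the last two terms and is therefore incorrect.
\end{abstract}

\section{Introduction}

For $t>0$ the Pollaczek-Jacobi type weight
$$
w(x)=e^{-t/x}x^{\al}(1-x)^{\bt},\qquad x\in[0,1],
$$
lies outside the Szeg\H{o} class \cite{Sz}, so the classical theory does
not describe its Hankel determinant $D_n(t)$. Chen and Dai \cite{CD}
proved, for $\al,\bt>0$, that $H_n(t):=t\frac{d}{dt}\ln D_n(t)$ satisfies
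\begin{equation}\label{PV}
(tH_n'')^2=[n(n+\al+\bt)-H_n+(\al+t)H_n']^2+4H_n'(tH_n'-H_n)(\bt-H_n'),
\end{equation}
which is a $\sigma$-form of Painlev\'e V. They left the asymptotics aside.

Later work has treated particular regimes. Chen, Chen and Fan
\cite{CCF1} studied the limit $\Delta(s,\al)$ of $D_n(t)/D_n(0)$ with
$s=2n^2t$ fixed, which is governed by Painlev\'e III. They justified this
limit by Riemann-Hilbert analysis \cite{CCF2}, for fixed $\al,\bt$ and
bounded $t$. Assiotis, Bothner, Keating, Simm and Wei \cite{ABKSW}
recently refined the analysis near $s=0$ for all $\al,\bt>-1$. The limit
$\bt\to\infty$ gives the weight $x^{\al}e^{-x-t/x}$ of Chen and Its
\cite{CI}. For that weight, see \cite{XDZ} for Painlev\'e III asymptotics
with bounded $t$, and \cite{MW} for expansions with either $t$ or $n$
fixed. When $\al,\bt,t$ are all proportional to $n$ one is in the setting
of the Coulomb fluid approximation \cite{CM} and of the general one-cut
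theory \cite{BG}.

A large $s$ series for $\ln\Delta(s,\al)$ was derived formally in
\cite{CC,CCF1}. Its constant term was conjectured to be
\begin{equation}\label{conj}
\ln\frac{G(1+\al)}{(2\pi)^{\al/2}},
\end{equation}
where $G$ is the Barnes function, and a rigorous determination was posed
as an open problem in \cite{CC}.

Our aim is to pass from the equation (\ref{PV}) to the determinant itself,
without fixing any parameter or any relation between the parameters. We
assume only that
\begin{equation}\label{hyp}
t>0,\qquad \bt>-1,\qquad n+\bt\ge1,\qquad 2n+\al+\bt\ge1 .
\end{equation}
This allows all $n\ge2$ with $\al,\bt>-1$, and also negative $\al$ of the
order of $n$. The main result, Theorem \ref{main}, is
$$
\ln D_n(t)=\ln\frac{G(n+1)G(n+\bt+1)}{G(\bt+1)}-nt-n(n+\bt)\ln t
+\sum_{g=0}^KF_g+O(\om^{-2K}).
$$
It holds once $\om$ exceeds an absolute constant, and the implied constant
depends on $K$ alone. Here $\om$ is an explicit algebraic function of the
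parameters, and $F_0,F_1$ are given in closed form. For $n\ge2$ and
$\al>-1$,
\begin{equation}\label{lower}
\om\ge\max\{t,\al,s^{1/3}\},\qquad s:=2\nu t,\quad
\nu:=\sqrt{n(n+\al)(n+\bt)(n+\al+\bt)}.
\end{equation}
So the expansion applies as soon as one of $t,\al,s$ is large.

The proof uses real-variable estimates for (\ref{PV}), and several of its
ideas are borrowed. Formal expansions of Painlev\'e tau functions about an
algebraic solution are well known; see Iwaki, Marchal and Saenz
\cite{IMS}. Our a priori estimate follows the blow-up principle of Keller
\cite{Ke} and Osserman \cite{Os}. Finding a constant by integrating a
uniform estimate from an exactly solvable endpoint is the strategy of
Deift, Its and Krasovsky \cite{DIK}.

In section 2 we rewrite (\ref{PV}) as an equation for $q=-H_n'-n$ and find
the range of $q$. In section 3 we introduce auxiliary quantities that are
bounded and closed under differentiation; this is the source of the
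uniformity. In section 4 we show that $q$ is close to an algebraic
function, and then obtain it to all orders. In section 5 we integrate to
get the expansion of $\ln D_n$. In section 6 we treat the double scaling
limit and correct (\ref{conj}).

\section{Preliminaries}

We assume (\ref{hyp}) throughout. Let $P_n$ be the monic orthogonal
polynomials for $w$, with squared norms $h_n$. Besides (\ref{PV}), which is
\cite[Theorem 5.4]{CD}, we use \cite[Lemma 5.1]{CD}:
\begin{equation}\label{rstar}
n+H_n'=\frac{2n+\al+\bt}{h_{n-1}}\int_0^1P_{n-1}(x)P_n(x)w(x)\frac{dx}{x}.
\end{equation}
For $t>0$ all these quantities are real analytic in $\al\in\mathbb R$ and
$\bt>-1$, so both identities hold in that range.

Put
$$
a_1=n,\quad a_2=n+\bt,\quad a_3=2n+\al+\bt,\quad A=a_1+a_2+a_3,\quad
\ell_i=A-2a_i .
$$
Thus $a_i\ge1$. The indices $i,j,k$ of these parameters always form a
permutation of $1,2,3$. Let $L=G(n+1)G(n+\bt+1)/G(\bt+1)$. Substituting
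$x_m=t/(t+\lambda_m)$ in Heine's multiple integral for $D_n$ gives
\begin{align}
Z(t)&:=L^{-1}e^{nt}t^{a_1a_2}D_n(t)\nonumber\\
&=\frac1{n!L}\int_{(0,\infty)^n}\prod_{l<m}(\lambda_l-\lambda_m)^2
\prod_m\lambda_m^{\bt}e^{-\lambda_m}
\Big(1+\frac{\lambda_m}t\Big)^{-a_3}d\lambda_m.\label{Z}
\end{align}
This is a smooth function of $1/t\in[0,\infty)$, and
$Z=1-a_1a_2a_3/t+O(t^{-2})$. Define
$$
\sigma:=tZ'/Z=H_n+nt+a_1a_2,\qquad q:=-\sigma'=-H_n'-n .
$$
Then $\sigma\sim a_1a_2a_3/t$ and $q\sim a_1a_2a_3/t^2$ as $t\to\infty$.

We shall need the following functions of $z>0$:
\begin{equation}\label{defs}
y=\sqrt{z(z+a_1)(z+a_2)(z+a_3)},\qquad \Phi=2y-2z^2-Az,\qquad T=\Phi' .
\end{equation}
With $\eta_i=\sqrt{(z+a_j)(z+a_k)}-\sqrt{z(z+a_i)}$, multiplying out gives
\begin{equation}\label{eta}
\eta_i^2=a_ja_k-\Phi,\qquad yT=\eta_1\eta_2\eta_3 .
\end{equation}
The sign of $\eta_i$ is that of $a_ja_k+\ell_iz$. At most one $\ell_i$ is
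negative, since $\ell_i+\ell_j=2a_k$. Put $z_*=a_ja_k/|\ell_i|$ if
$\ell_i<0$, and $z_*=\infty$ if there is no such $i$. Then $T>0$ on
$(0,z_*)$ and $T\le0$ on $[z_*,\infty)$.

A dot will denote $d/d\tau$, where $\tau=\ln t$.

\begin{lem}\label{ode}
For all $t>0$ we have $0<q<z_*$. Moreover there is a function $E(t)\ge0$
such that, with $y,y',\Phi,T$ evaluated at $q$,
\begin{gather}
\sigma=\Phi-tq+E,\qquad \dot q^2=E(E+4y),\qquad \dot E=(t-T)\dot q,
\label{energy}\\
\ddot q=(t-T)(2y+E)+2y'E.\label{newton}
\end{gather}
\end{lem}

\begin{proof}
By orthogonality, the integral in (\ref{rstar}) equals
$$
\frac{P_{n-1}(0)}{P_n(0)}\int_0^1P_n^2(x)w(x)\frac{dx}x .
$$
This is negative, because all the zeros lie in $(0,1)$. Hence $q>0$.

Let $\Xi=\sigma+tq+Aq+2q^2$. Equation (\ref{PV}) is the same as
$\dot q^2=\Xi^2-4y(q)^2$. So $\Xi$ never vanishes, and since it is positive
for large $t$, we have $E:=\Xi-2y\ge0$. Also $\dot\Xi=(t+A+4q)\dot q$, and
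(\ref{energy}) follows. To get (\ref{newton}), differentiate
$\dot q^2=E(E+4y)$ and cancel $\dot q$. This is allowed because $q$ is
analytic and not constant.

Now suppose that $\ell_i<0$. We claim that
\begin{equation}\label{avg}
0\le a_ja_k-\sigma(t)\le z_*t .
\end{equation}
Let $\langle\cdot\rangle$ be the average with respect to the normalized
integrand of (\ref{Z}), so that
$\sigma=a_3\langle\sum\lambda_m/(\lambda_m+t)\rangle$. For a polynomial
$f$, with $f(0)=0$ unless $\bt>0$, integration by parts gives
$$
\Big\langle\sum_m\Big[f'(\lambda_m)+f(\lambda_m)
\Big(\frac\bt{\lambda_m}-1-\frac{a_3}{\lambda_m+t}\Big)\Big]
+2\sum_{l<m}\frac{f(\lambda_l)-f(\lambda_m)}{\lambda_l-\lambda_m}
\Big\rangle=0 .
$$
Since $\ell_1=a_3+\bt>0$, there are two cases. If $\ell_3=-\al<0$, the
choices $f=\lambda$ and $f=\lambda(\lambda+t)$ give
$$
a_1a_2-\sigma=\Big\langle\sum\lambda_m\Big\rangle,\qquad
\al\Big\langle\sum\lambda_m\Big\rangle\le a_1a_2t .
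$$
If $\ell_2=a_3-\bt<0$, the choice $f=1$ gives
$(\bt-a_3)\langle\sum(\lambda_m+t)^{-1}\rangle\le n$, while
$a_1a_3-\sigma=a_3t\langle\sum(\lambda_m+t)^{-1}\rangle$. This proves
(\ref{avg}), and hence $\int_0^tq\le z_*t$.

If $q$ reached $z_*$, there would be a largest $t_1$ with $q(t_1)=z_*$, and
$\dot q\le0$ there. By (\ref{newton}), $\ddot q>0$ wherever $q\ge z_*$. So
$q>z_*$ on $(0,t_1)$, which contradicts $\int_0^{t_1}q\le z_*t_1$.
\end{proof}

\section{The auxiliary quantities}

Let $0<z<z_*$. From (\ref{eta}) we have $\eta_i'=-T/(2\eta_i)$, and so
$(yT)'=-\sum_i\eta_j^2\eta_k^2/(2y)$. We may therefore define $\om>0$ by
\begin{equation}\label{omega}
\om^2:=-2yT'=2y'T+\frac1y\sum_i\eta_j^2\eta_k^2 .
\end{equation}
Both $T$ and $yT$ decrease, and $T$ maps $(0,z_*)$ onto $(0,\infty)$. Let
$\xi=\xi(t)\in(0,z_*)$ be the root of
\begin{equation}\label{xi}
T(\xi)=t .
\end{equation}
Write $\theta=z\,d/dz$ and
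$$
M=\frac yz,\quad u_i=\frac z{z+a_i},\quad U=\sum_iu_i,\quad
\rho=\frac zM=\sqrt{u_1u_2u_3},\quad \ep=-\frac T{\theta T}.
$$
Then
\begin{equation}\label{basic}
2y'=(1+U)M,\qquad \theta T=-\frac{\om^2}{2M},\qquad
\frac{d\ln\xi}{d\tau}=-\ep(\xi).
\end{equation}

\begin{lem}\label{mono}
On $(0,z_*)$ we have $0<\ep<2/(1+U)$ and
\begin{equation}\label{dom}
\theta\ln(y^2\om^2)=6\ep\rho,\qquad
\theta\ln\om^2=6\ep\rho-1-U\le-\tfrac34 .
\end{equation}
Also $y\om\to a_1a_2a_3$ as $z\to0$. If $b_1\le b_2\le b_3$ are the $a_i$
in increasing order, then
\begin{equation}\label{mid}
b_2/z\le\max\{1,8\om^2\}.
\end{equation}
\end{lem}

\begin{proof}
The bound on $\ep=2MT/\om^2$ follows from $\om^2>2y'T$. The identity
$(y^2)'''=24z+6A$ is equivalent to $yT''+3y'T'=-6T$, that is, to
$(y^2\om^2)'=12y^2T$. This gives the two equalities in (\ref{dom}). With
$r=\rho^{1/3}<1$ we have $U\ge3r^2$, so
$$
1+U-6\ep\rho\ge1+3r^2-\frac{12r^3}{1+3r^2}
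=\frac{1+2r^2+r^2(3r-2)^2}{1+3r^2}\ge\frac34 .
$$
The limit at $0$ follows from $y\sim\sqrt{a_1a_2a_3z}$. Since $y\om$
increases, $y\om\ge b_1b_2b_3$. For $z\le b_2$ this gives, using $b_1\ge1$,
$$
\om^2\ge\frac{b_1^2}{z+b_1}\cdot\frac{b_2b_3}{4z}
\ge\frac{b_2^2}{4z(z+1)}\ge\frac{b_2}{8z}.\qedhere
$$
\end{proof}

Let $\cR$ be the ring of polynomials in $u_1,u_2,u_3,\rho,\ep$ with
rational coefficients. The generators lie in $(0,2)$. Hence each element of
$\cR$ is bounded on $(0,z_*)$, \emph{independently of $n,\al,\bt$}.

\begin{lem}\label{ring}
The ring $\cR$ is closed under $\theta$. It contains $\theta\ln M$,
$\theta\ln\rho$, $\theta\ln\om$, $\om^2/M^2$, and $\theta^mT/\theta T$ for
every $m\ge1$.
\end{lem}

\begin{proof}
We have $\theta u_i=u_i(1-u_i)$, $\theta\ln M=(U-1)/2$ and
$\theta\ln\rho=(3-U)/2$. From $\ep=2MT/\om^2$ and (\ref{dom}),
$$
\theta\ep=-1+\tfrac12(1+3U)\ep-6\rho\ep^2 .
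$$
Next, $\om^2/M^2=8\rho-4(\theta^2y-\theta y)/y$, where
$\theta y/y=(1+U)/2$. The last assertion follows by induction from
$\theta T=-\om^2/(2M)$.
\end{proof}

From now on $C,c>0$ and all implied constants are absolute, except that
they may depend on the order $K$ of an expansion. By Lemma \ref{ring},
$\om\le CM$. Also, \emph{$\om$, $M$, $\rho$ and $|\theta T|$ change by
bounded factors when $\ln z$ changes by a bounded amount within $(0,z_*)$}.
We shall use this repeatedly. Unless another argument is indicated,
$\om,\ep,\rho$ are evaluated at $\xi(t)$. By (\ref{dom}), $\om$ increases
with $t$.

\section{Asymptotic solution of the Painlev\'e equation}

We first show that $q$ is close to $\xi$. The reason is that otherwise it
would leave $(0,z_*)$ in a short time.

\begin{lem}\label{apriori}
For each $\delta\in(0,1)$ there is a number $\Omega_\delta$, depending only
on $\delta$, such that $|\ln(q/\xi)|<\delta$ whenever
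$\om\ge\Omega_\delta$.
\end{lem}

\begin{proof}
Let the subscript $0$ denote values at a fixed $\tau_0$, and suppose that
$\om_0\ge1$. On $I=[\tau_0-\delta/4,\tau_0+\delta/4]$ we have
$|\ln(\xi/\xi_0)|\le\delta/2$, since $\ep<2$. Note that at a zero of
$\dot q$ we have $E=0$ and $\ddot q=2y(t-T(q))$.

Suppose that $q_0\ge e^\delta\xi_0$. For $q_0\le z<z_*$ and $\tau\in I$,
$$
t-T(z)\ge T(e^{\delta/2}\xi_0)-T(e^\delta\xi_0)
\ge\kappa:=c\delta\om_0^2/M(\xi_0).
$$
Move from $\tau_0$ in a direction in which the derivative of $q$ is
non-negative. By the sign of $\ddot q$ at the zeros of $\dot q$, the
function $q$ increases strictly all the way to the end of $I$. By
(\ref{energy}), $E\ge\kappa(q-q_0)$ and $\dot q^2\ge4\kappa(q-q_0)y(q)$.
Put $B=1+b_2/\xi_0$. For $r\ge1$,
$$
y(r\xi_0)\ge y(\xi_0)\,r^{1/2}\max\{1,r/B\}.
$$
Since $y$ is increasing, it follows that
$$
\frac\delta4\le\int_0^\infty\frac{dh}{\sqrt{4\kappa h\,y(\xi_0+h)}}
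\le\frac C{\sqrt\delta\,\om_0}\int_1^\infty
\frac{dr}{\sqrt{(r-1)r^{1/2}\max\{1,r/B\}}}
\le\frac{CB^{1/4}}{\sqrt\delta\,\om_0}.
$$
By (\ref{mid}), $B\le9\om_0^2$, so this is impossible for large $\om_0$.

Suppose next that $q_0\le e^{-\delta}\xi_0$. For $z\le q_0$ and
$\tau\in I$,
$$
T(z)-t\ge T(z)-T(e^{\delta/2}z)\ge c\delta|\theta T(z)| .
$$
Now move in a direction in which the derivative of $q$ is non-positive. As
before, $q$ decreases strictly to the end of $I$, and
$$
E\ge c\delta\int_q^{q_0}|\theta T|\,dz
\ge c\delta|\theta T(q)|\min\{q,q_0-q\}.
$$
Hence $\dot q^2\ge4yE\ge c\delta\,q\,\om(q)^2\min\{q,q_0-q\}$. By
(\ref{dom}), $\om(q)^2\ge\om_0^2(q_0/q)^{3/4}$. Therefore
$$
\frac\delta4\le\frac C{\sqrt\delta\,\om_0}\int_0^1
\frac{dr}{r^{1/8}\sqrt{\min\{r,1-r\}}},
$$
which is again impossible for large $\om_0$.
\end{proof}

Put $v=\ln q$ and $p=\dot v$. Then (\ref{energy}) and (\ref{newton}) give
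\begin{gather}
E=\frac{\rho\,p^2}{2+\sqrt{4+p^2/M^2}},\label{Ev}\\
\ddot v=N(\tau,v,p):=(t-T)\sqrt{4M^2+p^2}
+p^2\left[\frac{1+U}{2+\sqrt{4+p^2/M^2}}-1\right],\label{Nv}
\end{gather}
where $\rho,T,M,U$ are evaluated at $e^v$.

\begin{lem}\label{formal}
There are $f_1,f_2,\ldots\in\cR$, independent of the parameters, with the
following property. For each $K\ge1$ and large $\om$, the function
$$
V=\ln\xi+\ep\sum_{m=1}^Kf_m\,\om^{-2m}
$$
satisfies $e^V<z_*$ and $\ddot V-N(\tau,V,\dot V)=O(\ep\om^{-2K})$.
\end{lem}

\begin{proof}
If $\ln(z_*/\xi)\le1$, then
$\ep|\theta T(\xi)|=T(\xi)-T(z_*)\le C|\theta T(\xi)|\ln(z_*/\xi)$. Thus
$\ln(z_*/\xi)\ge c\ep$ in all cases, and $e^V<z_*$ for large $\om$.

On functions of $\xi$ we have $d/d\tau=-\ep\theta$, which maps
$\om^{-2m}\cR$ into $\ep\om^{-2m}\cR$. By (\ref{basic}) and
Lemma \ref{ring}, the Taylor expansion in $h$ at $z=\xi e^h$ has the form
\begin{equation}\label{taylor}
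2M(z)(t-T(z))=\om^2(h+g_2h^2+g_3h^3+\cdots),\qquad g_m\in\cR .
\end{equation}
The Taylor coefficients of $U(z)$ lie in $\cR$, and those of $M(z)^{-2}$
lie in $\om^{-2}\cR$. Each remainder has the size of the first omitted
power, uniformly in the parameters.

Insert $h=V-\ln\xi$ and $p=\dot V$ in (\ref{Nv}), and expand the square
roots in powers of $p^2/M^2$. Every term contains $h$, $p$ or $\ddot V$,
and these are divisible by $\ep$. So $\ddot V-N$ has an expansion in powers
of $\om^{-2}$ with coefficients in $\ep\cR$. The coefficient of
$\om^{-2m}$ is $-\ep f_{m+1}$ plus an element of $\ep\cR$ determined by
$f_1,\ldots,f_m$. We choose the $f_m$ in turn so that these coefficients
vanish.
\end{proof}

\begin{prop}\label{approx}
For each $K\ge1$ there is a number $\om_K$, depending only on $K$, such
that for $\om\ge\om_K$,
$$
v-V=O(\ep\om^{-2K-2}),\qquad \dot v-\dot V=O(\ep\om^{-2K-1}).
$$
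\end{prop}

\begin{proof}
Fix $\tau_0$ with $\om_0$ large. Let $C_0\ge1$ be an absolute bound for
$|\theta\ep|=|d\ln\ep/d\tau|$, and put
$$
l=1+C_0^{-1}\ln(2/\ep_0),\qquad J=[\tau_0-l,\tau_0+l].
$$
On $J$ we have $\ep\le\ep_0e^{C_0|\tau-\tau_0|}$, so
$\int_J\ep\,d\tau\le C$. Thus $\ln\xi$ has bounded oscillation on $J$, and
$\om$ is comparable to $\om_0$ there. Let $\delta$ be a small absolute
constant. By Lemma \ref{apriori}, $|v-\ln\xi|$ and $|V-\ln\xi|$ are at most
$\delta$ on $J$ when $\om_0$ is large. For $|\ln(z/\xi)|\le\delta$ and
$z<z_*$,
\begin{equation}\label{tT}
|t-T(z)|\le C\delta\om_0^2/M(z)\le C\om_0 .
\end{equation}

We first bound $p$ by Nagumo's argument. From (\ref{Nv}) and (\ref{tT}),
$|\ddot v|\le C(\om_0^2+p^2)$. Since $v$ has bounded oscillation on $J$,
there is a point of $J$ where $|p|\le C$. On an interval where $p\ne0$ we
have $|d\ln(\om_0^2+p^2)/dv|\le C$. Hence $|p|\le C\om_0$ on all of $J$.

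Let $d=v-V$. By the mean value theorem and Lemma \ref{formal},
\begin{equation}\label{lin}
\ddot d=\mathcal Ad+\mathcal B\dot d+r,\qquad
|r|\le C\ep_0\om_0^{-2K}e^{C_0|\tau-\tau_0|},
\end{equation}
where $\mathcal A=N_v(\tau,\tilde v,\dot V)$ and
$\mathcal B=N_p(\tau,v,\tilde p)$ at intermediate values
$\tilde v,\tilde p$. Since $\dot V=O(1)$, (\ref{tT}) gives
$$
\mathcal A=|\theta T|\sqrt{4M^2+\dot V^2}+O(\delta\om_0^2)+O(1),\qquad
\mathcal B=O(\om_0).
$$
We fix $\delta$ so that $c\om_0^2\le\mathcal A\le C\om_0^2$. Consider
$$
W=C_1\ep_0\om_0^{-2K-2}\cosh\big(C_0(\tau-\tau_0)\big)
+\frac{\cosh(\gamma\om_0(\tau-\tau_0))}{\cosh(\gamma\om_0l)} .
$$
For a small absolute $\gamma>0$, and large $C_1$ and $\om_0$,
$$
\ddot W-\mathcal B\dot W-\mathcal AW\le-c\om_0^2W\le-|r| .
$$
At the ends of $J$ we have $W\ge1\ge|d|$. By (\ref{lin}), neither $d-W$ nor
$-d-W$ has a positive interior maximum. So $|d|\le W$ on $J$, and
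$$
|d(\tau_0)|\le C_1\ep_0\om_0^{-2K-2}
+2e^{-\gamma\om_0}(\ep_0/2)^{\gamma\om_0/C_0}\le C\ep_0\om_0^{-2K-2}.
$$
This proves the first estimate at every point where $\om$ is large.

Finally, take maxima over $|\tau-\tau_0|\le h:=c'/\om_0$. By (\ref{lin})
and the mean value theorem,
$$
\max|\dot d|\le h^{-1}\max|d|
+Ch\big(\om_0^2\max|d|+\om_0\max|\dot d|+\max|r|\big).
$$
For a small constant $c'$ this gives the second estimate.
\end{proof}

\section{Uniform expansion of the Hankel determinant}

We now return to $\sigma=H_n+nt+n(n+\bt)$.

\begin{prop}\label{sigma}
There are $k_1=\frac14,k_2,k_3,\ldots\in\cR$, independent of the
parameters, such that for $\om\ge\om_K$,
\begin{equation}\label{sigexp}
\sigma=\Phi(\xi)-t\xi
+\ep^2\rho\Big(\sum_{g=1}^Kk_g\,\om^{2-2g}+O(\om^{-2K})\Big).
\end{equation}
\end{prop}

\begin{proof}
By (\ref{energy}) and $z=\rho M$,
$$
\sigma-\Phi(\xi)+t\xi
=E-\int_{\ln\xi}^{v}\rho(z)M(z)\big(t-T(z)\big)\,d\ln z .
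$$
The integrand is $O(\ep\rho)$, and $p=O(\ep)$. By (\ref{Ev}) and
Proposition \ref{approx}, replacing $v,p$ by $V,\dot V$ changes the right
side by $O(\ep^2\rho\om^{-2K-1})$. Now expand as in Lemma \ref{formal},
using (\ref{taylor}) and $\theta\ln\rho\in\cR$. Both terms are quadratic or
of higher order in $h$ and $p$, so all coefficients lie in
$\ep^2\rho\,\cR$. The integral is $O(\ep^2\rho\om^{-2})$, and the leading
term of $E$ is $\ep^2\rho/4$.
\end{proof}

With $\Phi,T,y,\om$ given by (\ref{defs}) and (\ref{omega}), define
\begin{align}
F_0(z)&=\frac32\Phi-zT+\frac12\sum_{i=1}^3
\Big[a_ja_k\ln\Big(1-\frac\Phi{a_ja_k}\Big)
-a_i\ell_i\ln\Big(1+\frac z{a_i}\Big)\Big],\label{F0}\\
F_1(z)&=-\frac1{12}\ln\frac{y\om}{a_1a_2a_3},\label{F1}\\
F_g(z)&=-\int_0^z\ep\rho\,k_g\,\om^{2-2g}\,\frac{dz'}{z'},\qquad g\ge2,
\label{Fg}
\end{align}
where the last integrand is evaluated at $z'$. We can now prove our main
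result.

\begin{thm}\label{main}
There are an absolute constant $\om_*$ and constants $C_K$, depending only
on $K\ge1$, with the following property. Let $n\ge1$ and $\al,\bt,t$
satisfy (\ref{hyp}), let $\xi$ be the root of (\ref{xi}), and suppose that
$\om=\om(\xi)\ge\om_*$. Then
$$
\left|\ln D_n(t)-\ln\frac{G(n+1)G(n+\bt+1)}{G(\bt+1)}+nt+n(n+\bt)\ln t
-\sum_{g=0}^KF_g(\xi)\right|\le\frac{C_K}{\om^{2K}} .
$$
Moreover $F_g(\xi)=O(\om^{2-2g})$ for each $g\ge2$.
\end{thm}

\begin{proof}
Suppose first that $\om\ge\om_K$, so that (\ref{sigexp}) holds on all of
$[t,\infty)$. Since $Z(\infty)=1$,
$$
\ln Z(t)=-\int_t^\infty\sigma(t')\frac{dt'}{t'}
=\int_0^\xi\sigma(T(z))\frac{T'}T\,dz,\qquad \frac{T'}T=-\frac1{\ep z}.
$$
We integrate (\ref{sigexp}) term by term. From (\ref{eta}) and a partial
fraction expansion,
$$
\Phi\frac{T'}T=\frac32T-\frac T2\sum_i\frac{a_ja_k}{a_ja_k-\Phi}
-\Phi\frac{y'}y,\qquad
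\Phi\frac{y'}y=T+\frac12\sum_i\frac{a_i\ell_i}{z+a_i}.
$$
Hence $F_0'=(\Phi-zT)T'/T$, and clearly $F_0(0+)=0$. The term $g=1$
contributes $-\frac14\int_0^\xi\ep\rho\,dz/z$, which equals $F_1(\xi)$ by
Lemma \ref{mono}. The terms $g\ge2$ contribute (\ref{Fg}). By (\ref{dom}),
for $m\ge1$,
$$
\int_0^\xi\om(z)^{-2m}\frac{dz}z\le\frac4{3m}\,\om(\xi)^{-2m}.
$$
This bounds both the remainder and the $F_g$.

Take $\om_*=\om_1$. For $\om_*\le\om<\om_K$ the assertion follows from the
case $K=1$ and the bounds on the $F_g$, after enlarging $C_K$.
\end{proof}

\begin{rem}
We verify (\ref{lower}). By (\ref{omega}), $\om^2\ge2y't\ge t^2$. By
(\ref{eta}),
$$
\eta_1^2=\eta_3^2+(n+\bt)(n+\al+\bt),\qquad \eta_2^2=\eta_3^2+n(n+\al),
$$
so $\om^2\ge\nu^2/y$. The arithmetic-geometric mean inequality gives
$y'\ge2\sqrt y$, so $\om^2\ge4t\sqrt y$. Together these give $\om^3\ge2s$.
If $\al>0$, then at $z_*=n(n+\bt)/\al$ we have $\eta_3=0$ and
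$y=\nu^2/\al^2$. Hence $\om$ decreases to $\al$ as $z\to z_*$.

For example, when $\al>-1$, $\bt$ and $t$ are fixed, the remainder in
Theorem \ref{main} is $O(n^{-4K/3})$.
\end{rem}

\begin{rem}
The recurrence coefficients are $\bt_n=D_{n+1}D_{n-1}/D_n^2$ and
$\al_n=\mathsf p_1(n)-\mathsf p_1(n+1)$, where
$a_3\mathsf p_1(n)=H_n-n(n+\al-t)$ by \cite[Lemma 6.1]{CD}. Their uniform
expansions thus follow from Theorem \ref{main} and
Proposition \ref{sigma}.
\end{rem}

\section{The double scaling limit and its constant}

Let $\al>-1$. By (\ref{lower}), what remains is the case of bounded $\al$
and $s$. Let $\{\lambda_m\}$ now denote the Bessel point process, the
determinantal process on $(0,\infty)$ with kernel
$$
\mathcal K_\al(\lambda,\mu)=\frac14\int_0^1
J_\al(\sqrt{r\lambda})J_\al(\sqrt{r\mu})\,dr,
$$
and put $\Delta(s,\al)=\mathbb E\exp(-2s\sum_m1/\lambda_m)$. For fixed
$\al,\bt$ the next result is known \cite{CCF2,ABKSW}. We include a proof
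that allows $\bt$ to vary freely.

\begin{prop}\label{bessel}
Let $n\to\infty$, with $\al$ tending to $\al_\infty>-1$, with $s=2\nu t$
tending to $s_\infty<\infty$, and with $\bt>-1$ depending arbitrarily on
$n$. Then $D_n(t)/D_n(0)\to\Delta(s_\infty,\al_\infty)$.
\end{prop}

\begin{proof}
The ratio is the average of $\exp(-2s\sum1/\lambda_m)$, where
$\lambda_m=4\nu x_m$ and the $x_m$ form the Jacobi unitary ensemble. The
orthonormal functions of this ensemble are \cite{Sz}
$$
\gamma_k\,x^{\al/2}(1-x)^{\bt/2}\,{}_2F_1(-k,k+\al+\bt+1;\al+1;x),
\qquad 0\le k<n.
$$
Stirling's formula gives
$\Gamma(1+\al)^2\gamma_k^2\sim(2k+\bt)\,(k(k+\bt))^\al$ as $k\to\infty$,
uniformly in $\bt$. Put $r_k=k(k+\bt)/\nu$. At $x=\lambda/(4\nu)$ the
hypergeometric function is ${}_0F_1(\al+1;-r_k\lambda/4)+o(1)$, and
$(1-x)^\bt\to1$. So the kernel of the $\lambda_m$ is asymptotically a
Riemann sum for $\mathcal K_\al$, with nodes $r_k$; bounded values of $k$
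contribute $o(1)$. After the factor $(\lambda\mu)^{\al/2}$ is removed, the
convergence is uniform on bounded sets. Hence, for every $R$, the average
of $\exp(-2s\sum_{\lambda_m\le R}1/\lambda_m)$ converges to its Bessel
analogue.

It remains to bound $\mathbb E\sum_{\lambda_m>R}1/\lambda_m$. The functions
for the parameters $(n-1,\al+2)$ span a subspace of codimension one in the
span of those for $(n,\al)$. So the two one-point densities differ by a
probability density, and passing to $(n-1,\al+2)$ costs at most $1/R$. For
the latter ensemble, Aomoto's formula \cite[Chapter 4]{Fo} gives
$$
\mathbb E\sum_m\frac1{\lambda_m}=\frac{(n-1)(n+1+\al+\bt)}{4\nu(\al+2)}
\to\frac1{4(\al_\infty+2)}
=\int_0^\infty\mathcal K_{\al_\infty+2}(\lambda,\lambda)
\frac{d\lambda}\lambda .
$$
We subtract the part $\lambda\le R$, which converges by the first step. The
upper limit of the tail is then at most
$1/R+\int_R^\infty\mathcal K_{\al_\infty+2}(\lambda,\lambda)
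\,d\lambda/\lambda$, and this tends to $0$ as $R\to\infty$.
\end{proof}

Taking $\bt$ fixed shows that $\Delta$ is the double scaled determinant of
\cite{CCF1}. Letting $\bt\to\infty$ fast enough shows that it is also that
of \cite{CC}.

\begin{thm}\label{const}
Let $\al>-1$ and $s>0$, and let $X>\max\{\al,0\}$ be the root of
$X^2(X-\al)=s$. If $X\ge\om_*$, then
\begin{align}
\ln\Delta(s,\al)={}&\ln\frac{G(1+\al)}{(2\pi)^{\al/2}}-\zeta'(-1)
-\frac98X^2+\frac94\al X-\frac38\al^2\nonumber\\
&-\frac{\al^2}2\ln X-\frac1{24}\ln\frac{3X-2\al}{X^3}+O(X^{-2}),
\label{Delta}
\end{align}
with an absolute implied constant. In particular, for fixed $\al$ and
$s\to\infty$,
$$
\ln\Delta(s,\al)=-\frac98s^{2/3}+\frac{3\al}2s^{1/3}
+\frac{1-6\al^2}{36}\ln s+\mathsf c(\al)+O(s^{-1/3}),
$$
where
$$
\mathsf c(\al)=\ln\frac{G(1+\al)}{(2\pi)^{\al/2}}-\zeta'(-1)
-\frac{\ln3}{24}.
$$
\end{thm}

\begin{proof}
Fix $\al$ and $X$. Take $\bt=0$, $\xi=n^2/X$ and $t=T(\xi)$, and let
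$n\to\infty$. Write $m=n+\al$ and $\eta=\eta_3$. Then $\nu=nm$,
$\eta_1^2=\eta_2^2=\nu+\eta^2$, $y\sim\xi^2$, and
$$
\eta=\frac{n^2-\al\xi}{\xi+n+\sqrt{\xi(\xi+a_3)}}\to\frac{X-\al}2,\qquad
t=\frac{(\nu+\eta^2)\eta}{(\xi+n)\sqrt{\xi(\xi+a_3)}} .
$$
It follows that
$$
2\nu t\to s,\qquad nt\to0,\qquad \xi t\to\tfrac12X(X-\al),\qquad
\om^2\to3X^2-2\al X>X^2 .
$$
So Theorem \ref{main} with $K=1$ and Proposition \ref{bessel} both apply,
and we need the limit of $\ln(L/D_n(0))+F_0-n^2\ln t+F_1$.

From (\ref{F0}), $\Phi=n^2-\eta^2$ and the formula for $t$, we have exactly
\begin{align*}
F_0-n^2\ln t={}&\tfrac32(n^2-\eta^2)-\xi t+\nu\ln(\nu+\eta^2)-n^2\ln n
-\tfrac12a_3^2\ln a_3\\
&+\Big[\tfrac12n^2\ln\xi-\nu\ln(\xi+n)+\tfrac12m^2\ln(\xi+a_3)\Big].
\end{align*}
The bracket equals $\frac12(\al^2\ln\xi+3\al X-X^2)+o(1)$, and
$\nu\ln(\nu+\eta^2)=\nu\ln\nu+\eta^2+o(1)$. Thus
\begin{align*}
F_0-n^2\ln t={}&\tfrac32n^2+\nu\ln\nu-(n^2-\al^2)\ln n
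-\tfrac12a_3^2\ln a_3\\
&-\tfrac98X^2+\tfrac94\al X-\tfrac18\al^2-\tfrac12\al^2\ln X+o(1).
\end{align*}
From (\ref{F1}),
$$
F_1=-\frac1{12}\ln\frac n2-\frac1{24}\ln\frac{3X-2\al}{X^3}+o(1).
$$
Selberg's integral \cite[Chapter 4]{Fo} gives
$L/D_n(0)=G(1+\al)G(1+a_3)/G(1+m)^2$. We insert Barnes' expansion
\begin{equation}\label{barnes}
\ln G(1+z)=\Big(\frac{z^2}2-\frac1{12}\Big)\ln z-\frac{3z^2}4
+\frac z2\ln2\pi+\zeta'(-1)-\frac1{240z^2}+O(z^{-4})
\end{equation}
and find
\begin{align*}
\ln\frac L{D_n(0)}={}&\ln\frac{G(1+\al)}{(2\pi)^{\al/2}}-\zeta'(-1)
+\tfrac12a_3^2\ln a_3-m^2\ln m\\
&-\tfrac32n^2+\tfrac34\al^2+\tfrac1{12}\ln\frac n2+o(1).
\end{align*}
On adding the three expressions, the only remaining terms that depend on
$n$ are
$$
\nu\ln\nu-(n^2-\al^2)\ln n-m^2\ln m=-\al m\ln(m/n)\to-\al^2 .
$$
This proves (\ref{Delta}). The second assertion follows on substituting
$X=s^{1/3}+\al/3+\al^2s^{-1/3}/9+O(s^{-2/3})$.
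\end{proof}

\begin{rem}
The growing terms agree with the formal series in \cite{CC,CCF1}, but
$\mathsf c(\al)$ exceeds (\ref{conj}) by
$-\zeta'(-1)-\frac1{24}\ln3=0.1196\ldots$. The argument in those papers
computes $\mathsf c(\al+1)-\mathsf c(\al)$, and so cannot detect an
additive constant.
\end{rem}

\begin{rem}
Let $s\to0$ in (\ref{Delta}) with $\al$ large. Then $X\to\al$ and the left
side tends to $0$. By (\ref{barnes}), the remainder tends to
$1/(240\al^2)+O(\al^{-4})$. So the order of the error in (\ref{Delta}), and
in Theorem \ref{main} with $K=1$, cannot be improved.
\end{rem}

\begin{rem}
Consider any sequence of parameters with $n\to\infty$, $\bt>-1$, $t>0$ and
$\liminf\al>-1$. By (\ref{lower}), it has a subsequence along which either
$\om\to\infty$ or $(\al,s)$ converges. In the first case
Theorem \ref{main} determines $D_n(t)$ up to a factor $1+o(1)$, and in the
second Proposition \ref{bessel} does. We have not obtained a rate in the
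second case, nor treated parameters outside (\ref{hyp}).
\end{rem}

\end{document}
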